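\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\s}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\tG}{\tilde\Gamma_3}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title[A short proof of an interior $C^2$ estimate]
{A short proof of the interior $C^2$ estimate for semi-convex solutions
to a class of Hessian quotient equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the interior $C^2$ estimates of Mei and Yan for
admissible, semi-convex solutions of $\s_3/\s_l=1$, $l=1,2$, and of
$\s_3+\s_2=f(x,u,Du)$, in every dimension $n\ge3$. The solution is compared
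with its own dilations. The only results quoted are the classical properties
of the elementary symmetric functions and Alexandrov's theorem on convex
functions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Hessian quotient equations
\begin{equation}\label{quo}
\frac{\s_3(D^2u)}{\s_l(D^2u)}=1\quad\text{in }B_5\subset\RR^n,\qquad l=1,2 .
\end{equation}
Here $\s_k(D^2u)$ is the $k$-th elementary symmetric function of the
eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ of $D^2u$. We write
\[
\Gamma_k=\{\lambda\mid \s_1(\lambda)>0,\dots,\s_k(\lambda)>0\}
\]
for the G{\aa}rding cone, and also for the corresponding set of symmetric
matrices. A solution of Eq.~\eqref{quo} is \emph{admissible} if
$D^2u\in\Gamma_3$, and \emph{semi-convex} if $D^2u\ge-KI$ for a constant
$K>0$. Our aim is a simple proof of the following theorem of Mei--Yan
\cite[Theorem 1.1]{MY}.

\begin{thm}\label{thm-quotient}
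For $n\ge3$ and $l\in\{1,2\}$, every admissible, semi-convex solution
$u\in C^4(B_5)$ of Eq.~\eqref{quo} satisfies
\[
|D^2u(0)|\le C\bigl(n,K,\|u\|_{C^1(B_5)}\bigr).
\]
\end{thm}

For $l=1$ and $n=3,4$, Eq.~\eqref{quo} is a special Lagrangian equation, and
the estimate goes back to \cite{CWY,WY}. Lu \cite{Lu} treated $\s_n/\s_{n-1}$
and $\s_n/\s_{n-2}$, and found singular solutions for $\s_k/\s_l$ with
$k-l\ge3$. For $k=n$, a doubling proof was given by Fung \cite{Fung} and a
compactness proof by Liu \cite{Liu}.

In arbitrary dimensions, we know of two earlier routes to
Theorem~\ref{thm-quotient}. The first is that of Mei--Yan, who follow
\cite{SY20,Lu}. It passes through a refined concavity inequality, a Jacobi
inequality, the Legendre transform, the local maximum principle and repeated
integration by parts. Dong--Zhang \cite{DZ} extended it to all quotients with
$k-l\le2$. The second route comes from the work of Li--Wu \cite{LW1} on
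$\s_2=1$. By this route Qiu--Yan \cite{QY} and Li--Wu \cite{LW2} proved the
estimate for $\s_k/\s_l=1$, $k-l\le2$, without semi-convexity; see also Wu
\cite{Wu} for a different argument when $2k>n$. Both \cite{QY} and \cite{LW2}
solve an auxiliary nonlinear Dirichlet problem and use gradient and boundary
estimates for its solution. They separate that solution from $u$ on a small
ball, propagate the separation, and use the difference as a Pogorelov cut-off.
The proof in \cite{LW2} ends with Savin's small perturbation theorem.

The proof below needs no refined concavity inequality, no Legendre transform,
no integral estimate, no auxiliary solution and no elliptic regularity theory.
We keep one observation from \cite{MY}: subtracting a quadratic from $u$ turns
Eq.~\eqref{quo} into a case of the sum Hessian equation
\begin{equation}\label{sum}
F(D^2u):=\s_3(D^2u)+\s_2(D^2u)=f(x,u,Du)\quad\text{in }B_5 .
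\end{equation}
A solution of Eq.~\eqref{sum} is \emph{admissible} if
$D^2u\in\tG:=\Gamma_2\cap\{F>0\}$. A general right-hand side costs almost
nothing in our argument, so we also recover the other interior estimate of
Mei--Yan \cite[Theorem 1.3]{MY} in full.

\begin{thm}\label{thm-sum}
Suppose that $n\ge3$, $f\in C^{1,1}(B_5\times\RR\times\RR^n)$ and $f\ge m>0$.
Every admissible, semi-convex solution $u\in C^4(B_5)$ of Eq.~\eqref{sum}
satisfies
\[
|D^2u(0)|\le C\bigl(n,K,\|u\|_{C^1(B_5)},m,\|f\|_{C^{1,1}}\bigr).
\]
\end{thm}

\begin{rem}
The last step of the proof uses compactness, so the constants are not explicit.
We do use semi-convexity, and we do not reprove the more general results on
quotient equations in \cite{DZ,QY,LW2}.
\end{rem}

The proof of Theorem~\ref{thm-sum} bounds $h=(\lambda_1+K+1)^{-1/2}$ from
below in three steps. First, instead of seeking a Jacobi inequality for $h$, we
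touch the sum $u+h$ from below by test functions. At a contact point the
gradient of $h$ is automatically bounded. This controls the third order term
for which a refined concavity inequality is otherwise needed. What remains is
the classical computation of Pogorelov and Chou--Wang \cite{CW}, which is also
used in \cite{QY,LW2}.

Second, we build test functions from the dilations $t\,v(x/t)$ of the convex
function $v=u+\frac{K+1}2|x|^2$, letting $t$ depend on $x$. This gives a
doubling inequality of the kind introduced by Qiu \cite{Qiu}. Up to sign, the
$t$-derivative of these dilations at $t=1$ is the function $x\cdot Dv-v$ of
Guan--Qiu \cite{GQ}. The new point is to compare $u+h$ with the dilations
themselves.

Third, we combine doubling with Alexandrov's theorem, as Shankar--Yuan
\cite{SY25} do. Where they invoke Savin's theorem, we apply the first step once
more, to a quadratic polynomial. This is close in spirit to Mooney's use of
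quadratic barriers in \cite{Mooney}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec-2} contains the algebra. Sections~\ref{sec-3} and \ref{sec-4}
carry out the first two steps, and Section~\ref{sec-5} proves both theorems.

\section{Preliminaries}\label{sec-2}

We write $\s_{k;i}$ and $\s_{k;ij}$ for $\s_k$ of the vector $\lambda$ with the
indicated entries deleted. The following facts are classical; see
\cite{Garding,CNS,Spruck}. The set $\Gamma_k$ is an open convex cone of
matrices, stable under adding nonnegative matrices. On it $\s_k^{1/k}$ is
concave and $\s_k/\s_l$ is increasing for $0\le l<k$, where $\s_0=1$. On its
boundary $\s_k=0$. Deleting an entry from a vector in $\Gamma_k$ gives a vector
in $\Gamma_{k-1}$. Finally, Newton's inequality $\s_1\s_3\le\frac23\s_2^2$
holds for every real vector.

As in \cite{DXZ}, we add one variable. Since
$\s_k(\lambda,1)=\s_k(\lambda)+\s_{k-1}(\lambda)$, we have
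$F(\lambda)=\s_3(\lambda,1)$, and $\lambda\in\tG$ exactly when
$(\lambda,1)\in\Gamma_3$. With $F^{ij}=\partial F/\partial A_{ij}$, the facts
above give:
\begin{enumerate}
\item[(P1)] $\tG$ is open and convex, and $F=0$ on $\partial\tG$. The set $\tG$
is stable under adding nonnegative matrices and under multiplication by numbers
in $(0,1]$.
\item[(P2)] On $\tG$, the matrix $(F^{ij})$ is positive definite,
$1+\s_{1;ij}>0$ for $i\ne j$, and $F^{1/3}$ is concave. In particular,
\begin{equation}\label{tangent}
\sum_{i,j}F^{ij}(A)(A'-A)_{ij}\ge-3F(A)\qquad\text{for }A,A'\in\tG .
\end{equation}
\end{enumerate}
The trace $\cF:=\sum_iF^{ii}=(n-2)\s_2+(n-1)\s_1$ is increasing on $\Gamma_2$.

Until the end of Section~\ref{sec-4}, $u$ is as in Theorem~\ref{thm-sum}. The
\emph{data} are $n,K,m$ and upper bounds for $\|u\|_{C^1(B_5)}$ and
$\|f\|_{C^{1,1}}$. Unless stated otherwise, $c$ and $C$ are positive constants
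depending only on the data. Put
\[
K_1=K+1,\qquad \ka_i=\lambda_i+K_1\ge1,\qquad h=\ka_1^{-1/2}.
\]
The function $h$ is positive and continuous in $B_5$.

The last inequality of the next lemma is one half of \cite[Lemma 4.1]{MY}. We
prove it directly from Newton's inequality, as is done for quotients in
\cite[Lemma 2.1]{QY}.

\begin{lem}\label{lem-alg}
At a point where $D^2u=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, we have
\[
\ka_1\le C\cF,\qquad \ka_1F^{11}\le C\cF,\qquad
\ka_i^2F^{ii}\ge c\,\cF\quad(1\le i\le n).
\]
\end{lem}

\begin{proof}
Since $\s_2>0$ and $F\ge m$, we have $\cF\ge\s_1\ge|\lambda|\ge c$. This gives
the first inequality. The second follows from
\[
\sum_i\ka_iF^{ii}=3f-\s_2+K_1\cF\le C\cF .
\]
For the third, fix $i$ and put $e_k=\s_{k;i}$. Then
\[
e_1>0,\qquad F^{ii}=e_1+e_2>0,\qquad f=\lambda_iF^{ii}+e_2+e_3,\qquad
e_3\le\frac{2e_2^2}{3e_1}.
\]
If $e_2\le0$, then $|e_2|<e_1$, so
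$e_2+e_3\le\frac13e_2=\frac13(F^{ii}-e_1)$. Hence
$f+\frac13e_1\le\ka_iF^{ii}$.

If $e_2>0$, then $e_1,e_2\le F^{ii}$, and $2e_2\le e_1^2$ gives
$e_3\le e_1e_2$. Hence $e_1\le\ka_iF^{ii}$ and
$f\le\ka_iF^{ii}+(\ka_iF^{ii})^2$.

Since $f\ge m$, in both cases $1+e_1\le C\ka_iF^{ii}$. Therefore
\[
\frac{\cF}{n-1}\le\s_1+\s_2=F^{ii}+\lambda_i(1+e_1)\le C\ka_i^2F^{ii}.
\qedhere
\]
\end{proof}

\section{A key lemma}\label{sec-3}

We show that, up to an error of size $h$, no admissible function with bounded
gradient can touch $u+h$ from below. This is the only place where the equation
is differentiated.

\begin{lem}\label{lem-touch}
Let $\psi$ be $C^2$ near $x_0\in B_5$, with $|D\psi(x_0)|\le N$. If $u+h-\psi$
has a local minimum at $x_0$, then
\[
D^2\psi(x_0)-C_1h(x_0)I\notin\tG ,
\]
where $C_1>0$ depends only on $N$ and the data.
\end{lem}

\begin{proof}
In this proof $C$ may also depend on $N$. Choose coordinates in which
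$D^2u(x_0)=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. The $C^2$ function
$H=(u_{11}+K_1)^{-1/2}$ satisfies $H\ge h$, with equality at $x_0$. So
$u+H-\psi$ also has a local minimum at $x_0$, where we compute from now on.
Since $D\psi-Du=DH=-\frac12\ka_1^{-3/2}Du_{11}$, we obtain
\begin{equation}\label{contact}
|Du_{11}|\le C\ka_1^{3/2},\qquad D^2\psi-D^2u\le D^2H .
\end{equation}

Let $Z=(x,u,Du)$ and $g=f(Z)=F(D^2u)\in C^2$. Taylor's inequality for the
$C^{1,1}$ function $f$, together with \eqref{contact}, gives
\[
|g_1|\le C|Z_1|\le C\ka_1,\qquad g_{11}\ge-C|Z_{11}|-C|Z_1|^2\ge-C\ka_1^2 .
\]
Differentiating Eq.~\eqref{sum} in $x_1$, we get $\sum_iF^{ii}u_{ii1}=g_1$ and
\[
\sum_iF^{ii}u_{11ii}=g_{11}-\sum_{i\ne j}(1+\s_{1;ij})u_{ii1}u_{jj1}
+\sum_{i\ne j}(1+\s_{1;ij})u_{ij1}^2 .
\]
By the concavity of $F^{1/3}$, the first sum on the right is at most
$2g_1^2/(3g)\le C\ka_1^2$. In the second sum we keep only the terms with $i=1$
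or $j=1$, and note that for $i>1$
\[
F^{ii}-F^{11}=(1+\s_{1;1i})(\ka_1-\ka_i)\le(1+\s_{1;1i})\,\ka_1 .
\]
This yields
\[
\sum_iF^{ii}u_{11ii}\ge-C\ka_1^2+\frac2{\ka_1}\sum_i(F^{ii}-F^{11})u_{11i}^2 .
\]
Using \eqref{contact} and then Lemma~\ref{lem-alg}, we conclude that
\begin{align*}
\sum_iF^{ii}H_{ii}
&=-\tfrac12\ka_1^{-3/2}\sum_iF^{ii}u_{11ii}
  +\tfrac34\ka_1^{-5/2}\sum_iF^{ii}u_{11i}^2\\
&\le C\ka_1^{1/2}+\ka_1^{-5/2}F^{11}|Du_{11}|^2\\
&\le Ch\,(\ka_1+\ka_1F^{11})\le Ch\cF .
\end{align*}
If $A'=D^2\psi-C_1hI$ belonged to $\tG$, then \eqref{tangent} and
\eqref{contact} would give
\[
-3g\le\sum_iF^{ii}(A'-D^2u)_{ii}\le(C-C_1)\,h\cF .
\]
But $g\le C$ and $h\cF\ge c\ka_1^{1/2}\ge c$, so this fails for large $C_1$.
\end{proof}

\section{Doubling inequality}\label{sec-4}

We next spread a lower bound for $h$ from an arbitrarily small ball to a ball
of fixed radius. Set
\[
M=\|Du\|_{L^\infty(B_5)}+2K_1,
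\]
and fix a positive number $r_0\le\frac1{4M}$ depending only on the data.

\begin{lem}\label{lem-doubling}
Let $z\in B_1$ and $0<\eta\le1$. If $h\ge\eta$ in $B_\eta(z)$, then
$h\ge c_\eta$ in $B_{r_0}(z)$, where $c_\eta>0$ depends only on $\eta$ and the
data.
\end{lem}

\begin{proof}
Move the origin to $z$ and put $v=u-u(0)+\frac{K_1}2|x|^2$. Then $v(0)=0$, the
function $v-\frac12|x|^2$ is convex, and $|Dv|\le M$ in $\overline B_2$.
Throughout the proof, $t=1+\tau$. For $|x|\le2$ and $0\le\tau\le1$, these
properties give
\begin{equation}\label{dilation}
\frac\tau4|x|^2\le\frac{\tau}{2t}|x|^2\le v(x)-t\,v(x/t)\le2M\tau|x| .
\end{equation}
For $\beta\in(0,1]$, define
\[
\phi(\tau)=\tau\bigl(1-(\tau/\eta)^\beta\bigr),\qquad
\Psi(x,\tau)=t\,v(x/t)+\phi(\tau).
\]
We \textbf{claim} that if $\beta$ is small, depending only on $\eta$ and the
data, then
\begin{equation}\label{claim}
v(x)+h(x)\ge\Psi(x,\tau)\qquad\text{on }\overline B_2\times[0,\eta].
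\end{equation}
The lemma follows from the claim. Indeed, for $\tau=4^{-1/\beta}\eta$ and
$|x|\le r_0$, \eqref{dilation} and \eqref{claim} give
$h(x)\ge\frac34\tau-2M\tau|x|\ge\frac14\tau$.

Suppose that $v+h-\Psi$ has a negative minimum, at $(x_0,\tau)$. We reach a
contradiction in three steps, in which $c$ and $C$ are independent of $\beta$
and $\eta$.

\medskip
\textit{Step 1. The minimum point.} By \eqref{dilation},
\[
0<\frac\tau4|x_0|^2+h(x_0)<\phi(\tau)\le\tau .
\]
As $\phi(0)=\phi(\eta)=0$, we get $0<\tau<\eta$ and $|x_0|<2$, so the minimum
is interior. Also $h(x_0)<\tau<\eta$, so $|x_0|\ge\eta$ by hypothesis. Put
\[
p=\frac{x_0}t,\qquad A=D^2u(p),\qquad V=A+K_1I,\qquad q=Vp,\qquad
\theta=\frac\tau{4\beta}.
\]
Then $|p|\ge\eta/2$ and
$t\phi''(\tau)=-t\beta(1+\beta)(\tau/\eta)^\beta/\tau\ge-1/\theta$. Hence the
second derivative of $\Psi$ at $(x_0,\tau)$ in a direction
$(\xi,s)\in\RR^n\times\RR$ satisfies
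\begin{equation}\label{hess}
\begin{aligned}
t\,\partial^2_{(\xi,s)}\Psi
&=\langle V(\xi-sp),\xi-sp\rangle+t\phi''s^2\\
&\ge\langle V\xi,\xi\rangle-2s\,q\cdot\xi
   +s^2\Bigl(\langle Vp,p\rangle-\frac1\theta\Bigr).
\end{aligned}
\end{equation}
Since $\Psi(x_0,\cdot)$ is maximal at $\tau$, we have $\Psi_\tau=0$ and
$\Psi_{\tau\tau}\le0$ there. Taking $\xi=0$ in \eqref{hess} gives
$\theta\langle Vp,p\rangle\le1$. By the Cauchy--Schwarz inequality for $V$,
\begin{equation}\label{rankone}
\theta\,q\otimes q\le V .
\end{equation}

\medskip
\textit{Step 2. A test function.} For $x$ near $x_0$, let
\[
\psi(x)=\Psi\bigl(x,\ \tau-\theta\,q\cdot(x-x_0)\bigr)-\frac{K_1}2|x|^2 .
\]
Then $u+h-\psi$ has a local minimum at $x_0$. Since $\Psi_\tau=0$, we have
$|D\psi(x_0)|=|Dv(p)-K_1x_0|\le2M$. Taking $s=-\theta\,q\cdot\xi$ in
\eqref{hess} and dropping $s^2\langle Vp,p\rangle$, we get
\[
t\bigl(D^2\psi(x_0)+K_1I\bigr)\ge V+\theta\,q\otimes q .
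\]
Let $C_1$ be the constant of Lemma~\ref{lem-touch} for $N=2M$, and put
\[
C_2=K_1+2C_1,\qquad P=A+\theta\,q\otimes q .
\]
As $t\,h(x_0)\le2\tau$, it follows that
\[
t\bigl(D^2\psi(x_0)-C_1h(x_0)I\bigr)\ge P-C_2\tau I .
\]
By Lemma~\ref{lem-touch} and (P1), $P-C_2\tau I\notin\tG$. On the other hand
$P\in\tG$, because $P\ge A$.

\medskip
\textit{Step 3. Two bounds for $F(P)$.} By Step 2, the ray $P-\rho I$ first
leaves $\tG$ at some $\rho_0\in(0,C_2\tau]$, and $F(P-\rho_0I)=0$. By
\eqref{rankone}, $P-\rho I\le2V$ for $\rho\ge0$. Since $\cF$ is increasing on
$\Gamma_2$,
\[
F(P)=\int_0^{\rho_0}\cF(P-\rho I)\,d\rho\le C_2\tau\,\cF(2A+2K_1I)
\le C\tau\,\cF(A).
\]
In the last inequality we expanded $\cF(2A+2K_1I)$ in terms of $\s_2(A)$,
$\s_1(A)$ and $1$, and used $\cF(A)\ge c$.

For the lower bound, note that $F$ is a sum of minors, and so is affine in
rank-one directions. In coordinates that diagonalize $A$ we have
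$q_i=\ka_ip_i$, and Lemma~\ref{lem-alg} at the point $p$ gives
\[
F(P)=F(A)+\theta\sum_iF^{ii}(A)\,\ka_i^2p_i^2\ge c\,\theta|p|^2\cF(A)
\ge\frac{c\,\eta^2}{16\beta}\,\tau\,\cF(A).
\]
The two bounds are incompatible when $\beta<c\eta^2/(16C)$. This proves the
claim.
\end{proof}

\section{Proof of Theorem \ref{thm-quotient} and Theorem \ref{thm-sum}}
\label{sec-5}

We use Alexandrov's theorem \cite[Section 6.4]{EG}: if $w$ is convex in a ball,
then for almost every $z$ there is a polynomial $Q$ of degree at most two with
$w(x)=Q(x)+o(|x-z|^2)$ as $x\to z$. The same then holds for semi-convex $w$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm-sum}}]
If the theorem fails, there are solutions $u_j$, with right-hand sides $f_j$
and common data, such that $|D^2u_j(0)|\to\infty$. By semi-convexity, the
corresponding functions $h_j$ satisfy $h_j(0)\to0$. Along a subsequence, $u_j$
converges uniformly in $B_4$ to a semi-convex function $w$. Choose
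$z\in B_{r_0}$ and $Q$ as in Alexandrov's theorem.

We first show that $D^2Q\in\tG$. For each $\ve>0$, the function
$w-Q-\ve|x-z|^2$ has a strict local maximum at $z$. So for large $j$ the
function $u_j-Q-\ve|x-z|^2$ has a local maximum, at which
$D^2u_j\le D^2Q+2\ve I$. Hence $D^2Q+2\ve I\in\tG$ and $F(D^2Q+2\ve I)\ge m$.
Letting $\ve\to0$ and recalling that $F=0$ on $\partial\tG$, we get
$D^2Q\in\tG$. As $\tG$ is open, we can fix $\ve>0$ such that
\begin{equation}\label{room}
D^2Q-3\ve I\in\tG .
\end{equation}

Since $0\in B_{r_0}(z)$ and $h_j(0)\to0$, Lemma~\ref{lem-doubling} shows that
for each $\eta\in(0,1]$ we have $\inf_{B_\eta(z)}h_j<\eta$ for all large $j$.
Along a further subsequence, there are therefore points $z_j\to z$ with
$h_j(z_j)\to0$.

Put $\psi=Q-\ve|x-z|^2$, and choose $r\in(0,1)$ such that
$w-\psi\ge\frac\ve2|x-z|^2$ in $\overline B_r(z)$. Let $x_j$ minimize
$u_j+h_j-\psi$ over $\overline B_r(z)$. For large $j$,
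\[
\frac\ve2|x_j-z|^2+h_j(x_j)\le(u_j+h_j-\psi)(z_j)+\sup_{B_4}|u_j-w|,
\]
and the right-hand side tends to $0$. Thus $h_j(x_j)\to0$, and $x_j$ is an
interior point for large $j$. Lemma~\ref{lem-touch} with
$N=\max_{\overline B_r(z)}|D\psi|$ gives
\[
D^2Q-\bigl(2\ve+C_1h_j(x_j)\bigr)I\notin\tG ,
\]
with $C_1$ independent of $j$. For large $j$ this contradicts \eqref{room} and
(P1).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-quotient}}]
We use the quadratic shift of \cite{MY}. Define positive constants $a,b,d$ by
\begin{align*}
a&=\binom{n-1}2^{-1/2}, & b&=(n-2)a, & d&=\frac{2n}3\,a
  &&\text{if }l=1,\\
a&=\frac2{n-2}, & b&=1, & d&=\frac13\binom n2a^2
  &&\text{if }l=2 .
\end{align*}
The expansion $\s_k(X+aI)=\sum_{i=0}^k\binom{n-i}{k-i}a^{k-i}\s_i(X)$ shows
that, for every symmetric matrix $A$,
\begin{equation}\label{shift}
(\s_3-\s_l)(bA+aI)=b^3F(A)-d .
\end{equation}
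Hence $\tilde u=b^{-1}\bigl(u-\frac a2|x|^2\bigr)$ satisfies
\[
F(D^2\tilde u)=\frac d{b^3},\qquad D^2\tilde u\ge-\frac{K+a}b\,I .
\]

It remains to check admissibility. Since $\s_3/\s_l$ is increasing on
$\Gamma_3$, we have $(\s_3-\s_l)(D^2u+b\rho I)\ge0$ for all $\rho\ge0$. By
\eqref{shift}, $F\ge d/b^3>0$ on the whole ray $D^2\tilde u+\rho I$,
$\rho\ge0$. This ray lies in $\tG$ for large $\rho$ and cannot meet
$\partial\tG$, so $D^2\tilde u\in\tG$. Theorem~\ref{thm-sum} now bounds
$|D^2\tilde u(0)|$, and hence $|D^2u(0)|$, in terms of $n$, $K$ and
$\|u\|_{C^1(B_5)}$.
\end{proof}

\end{document}
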